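\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title[Modular forms of degree two over an arbitrary ring]
{The ring of modular forms of degree two \\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the ring of Siegel modular forms of degree $2$ over every commutative ring, give generators, and decide which forms lift to the integers.
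\end{abstract}

\maketitle

\section{Introduction}
We denote by $\A_g$ the moduli stack over $\ZZ$ of principally polarized abelian varieties of dimension $g$, by $\tA_g$ a smooth toroidal compactification as in \cite{FC}, and by $L$ the determinant of the Hodge bundle on $\tA_g$. The modular forms of degree $g$ over a commutative ring $R$ make up the graded ring
$$
\R_g(R)=\oplus_k H^0(\tA_g\otimes R,L^k)\, .
$$
It contains $\R_g(\ZZ)\otimes R$, but it can be larger if $R$ has torsion. For $g=1$ this is visible in Deligne's description \cite{De} of the rings over $\ZZ$, $\FF_2$ and $\FF_3$.

For $g=2$ Igusa showed that $\R_2(\CC)$ is generated by four algebraically independent forms $\psi_4,\psi_6,\chi_{10},\chi_{12}$ and a form $\chi_{35}$, see \cite{Ig62,Ig67}. Later he found fifteen generators of $\R_2(\ZZ)$, see \cite{Ig79}. Ichikawa \cite{Ic} proved that the description over $\CC$ remains valid over rings in which $6$ is invertible.

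The primes $2$ and $3$ behave differently. Nagaoka \cite{Na} studied the reductions of integral forms at these primes, but not every form is such a reduction. Van der Geer \cite{vdG} proved that $\R_2(\FF_3)$ has generators of weights $2,10,12,14,35,36$ with relations in weights $42$ and $70$. Cl\'ery and van der Geer \cite{CG} proved that $\R_2(\FF_2)$ has generators of weights $1,10,12,13,48$ with one relation in weight $52$. These results do not cover rings such as $\ZZ/3^n$ and $\ZZ/2^n$ with $n\geq 2$.

\bigskip

In this paper we remove every hypothesis on $R$. The method is to compare modular forms of degree $2$ with polynomials in the coefficients of a Weierstrass equation, by restricting to the boundary of $\tA_2$.

We write Fourier expansions in $q=e^{2\pi i\tau_{11}}$, $\zeta=e^{2\pi i\tau_{12}}$ and $s=e^{2\pi i\tau_{22}}$. The Eisenstein series $\psi_4,\psi_6$ have constant term $1$, and
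\begin{gather*}
\chi_{10}=(\zeta-2+\zeta^{-1})\,qs+\cdots,\qquad
\chi_{12}=(\zeta+10+\zeta^{-1})\,qs+\cdots,\\
\chi_{35}=(\zeta-\zeta^{-1})\,q^2s^2(s-q)+\cdots .
\end{gather*}
These five forms have integral coefficients by \cite{Ig79}. The meromorphic forms
$$
J_2=\frac{\chi_{12}}{\chi_{10}},\quad
J_4=\frac{J_2^2-\psi_4}{24},\quad
J_6=\frac{\psi_6-J_2^3+36J_2J_4}{216},\quad
J_8=\frac{J_2J_6-J_4^2}{4}
$$
correspond to Igusa's invariants of curves of genus $2$, see \cite{Ig60}. They generate the ring
$$
B=\ZZ[J_2,J_4,J_6,J_8]/(J_4^2-J_2J_6+4J_8)\, .
$$
The quantities $b_2,b_4,b_6,b_8$ of a Weierstrass equation satisfy the same relation. Their behaviour under $x\mapsto x+r$ defines a homomorphism $\tau:B\to B[r]$ with
\begin{align*}
\tau J_2&=J_2+12r, & \tau J_6&=J_6+2J_4r+J_2r^2+4r^3,\\
\tau J_4&=J_4+J_2r+6r^2, & \tau J_8&=J_8+3J_6r+3J_4r^2+J_2r^3+3r^4 .
\end{align*}
We put $B_{\leq m}(R)=\{f\in B\otimes R:\deg_r\tau f\leq m\}$.

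Let $R[n]=\{\varepsilon\in R: n\varepsilon=0\}$. A modular form $\phi$ over $\ZZ/n$ and an element $\varepsilon\in R[n]$ give a modular form $\varepsilon\phi$ over $R$, through the additive map $\ZZ/n\to R$ that sends $1$ to $\varepsilon$. In characteristic $2$ we let $\psi_1$ be the Hasse invariant and put $\chi_{13}=\chi_{10}J_4/\psi_1$.

\begin{theorem}\label{main}
Let $R$ be a commutative ring.

{\rm (i)} The subring of modular forms of even weight is
$$
\R_2^{\ev}(R)=\bigoplus_{m\geq 0}\chi_{10}^m\,B_{\leq m}(R)\ \subset\ (B\otimes R)[\chi_{10}]\, .
$$

{\rm (ii)} The modular forms of odd weight are the sums of forms $\chi_{35}G$, where $G\in\chi_{10}^{-1}\R_2^{\ev}(R)$ and $2G\in\R_2^{\ev}(R)$, and of forms $\varepsilon\phi$, where $\varepsilon\in R[2]$ and $\phi\in\R_2(\FF_2)$ has odd weight.

{\rm (iii)} Each of the following twelve expressions $\phi$ defines a regular modular form over $\ZZ/n$.
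$$
\begin{array}{c|cccccc}
\phi & J_2&\chi_{10}J_4&\chi_{10}^2J_6&\chi_{35}J_2&\chi_{35}\chi_{10}J_4&\chi_{35}\chi_{10}^2J_6\\
\text{\rm weight}&2&14&26&37&49&61\\
n&12&6&4&24&12&8\\[2pt] \hline
\rule{0pt}{13pt}\phi&\psi_1&\psi_1^3&\chi_{13}&\psi_1^2\chi_{13}&\psi_1\chi_{13}^2&\chi_{13}^3\\
\text{\rm weight}&1&3&13&15&27&39\\
n&2&2&2&2&2&2
\end{array}
$$
As a module over $\R_2(\ZZ)\otimes R$ the ring $\R_2(R)$ is generated by $1$ and the forms $\varepsilon\phi$ with $(\phi,n)$ in this table and $\varepsilon\in R[n]$.

{\rm (iv)} The cusp forms over $\ZZ$, together with those $\varepsilon\phi$ in {\rm (iii)} that have weight $>3$, generate the ideal of cusp forms.
\end{theorem}

We also find the additive structure. Let $M_k(R)$ be the part of weight $k$ of $\R_2(R)$. Put $d_m=12/\gcd(12,m)$ and $\rho_k=\dim M_k(\FF_2)-\dim M_k(\CC)$.

\begin{theorem}\label{lift}
There is a decomposition $M_k(R)\cong (M_k(\ZZ)\otimes R)\oplus T_k(R)$, functorial in $R$, with
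$$
T_k(R)=\begin{cases}
\bigoplus_{m=1}^n R[d_m] & \text{if $k=12n-10$ with $n\geq 1$,}\\
0&\text{for all other even $k$,}\\
\bigoplus_{m=1}^n R[2d_m]\oplus R[2]^{\rho_k-n} & \text{if $k=12n+25$ with $n\geq 1$,}\\
R[2]^{\rho_k}&\text{for all other odd $k$.}
\end{cases}
$$
In particular, for every $a\geq 1$ a modular form over $\ZZ/a$ lifts to $\ZZ$ as soon as it lifts to $\ZZ/24a$, and $24$ is the smallest positive integer with this property.
\end{theorem}

The form $J_2$ over $\ZZ/12$ combines the Hasse invariant modulo $3$ with a lift of $\psi_1^2$ modulo $4$. It does not lift to $\ZZ/24$, but its product with $\chi_{35}$ does. The proof does not use the structure theorems of \cite{Ig79,Ic,vdG,CG}, and the rings over $\ZZ$, $\FF_2$ and $\FF_3$ come out as special cases.

Several ingredients go back to earlier work. Induction on the first Fourier--Jacobi coefficient is Aoki's method \cite{Ao} over $\CC$. The numbers $d_m$ occur in Igusa's computation \cite{Ig79} of the restriction of integral forms to products of elliptic curves. Kikuta and Takemori \cite{KT} determined the kernel of that restriction modulo $2$ and $3$, which reflects the even weight part of Theorem~\ref{lift} for $\FF_2$ and $\FF_3$. The basis in Lemma~\ref{basis} is modelled on the generators of integral weak Jacobi forms of Gritsenko and Wang \cite{GW}. The invariants used in Lemma~\ref{boundary} were computed over $\ZZ$, together with the higher cohomology, by Bauer and Meier \cite[Thm.\ 1.9]{BM}.

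\section{The proof of Theorem 1.1.}
We take for $\tA_2$ Igusa's compactification. Let $D$ be its boundary divisor and $H_1$ the closure of the locus of products of elliptic curves. It is convenient to allow coefficients in an abelian group $N$, so we put
$$
M_k(N)=H^0(\tA_2,L^k\otimes N),\qquad I_k(N)=H^0(\tA_2-H_1,L^k\otimes N)\, .
$$
We omit $k$ for the direct sum over all weights, and we define $N[n]$ and $B_{\leq m}(N)$ as for rings. All these functors are left exact and commute with filtered unions. In describing them we may therefore assume that $N$ is finitely generated. Note that $M_k(N)[2]=M_k(N[2])=M_k(\FF_2)\otimes N[2]$.

Put $z=\zeta-2+\zeta^{-1}$ and $\Lambda=\ZZ[\zeta^{\pm1}][[q,s]]$. We use the following standard facts, see \cite[Ch.\ IV and V]{FC}.

\smallskip
(A) The stack $\tA_2$ is smooth and proper over $\ZZ$, and $\tA_2$, $D$ and $H_1$ have irreducible fibres. There is a flat morphism $\spec\Lambda\to\tA_2$ under which $L$ becomes trivial and $D$ becomes the divisor $qs=0$. The pullback $M_k(N)\to\Lambda\otimes N$ is the Fourier expansion. It is injective, and $M_k(\ZZ)$ consists of the classical forms with integral expansion. Both $q\leftrightarrow s$ and $\zeta\mapsto\zeta^{-1}$ multiply an expansion of weight $k$ by $(-1)^k$.

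\smallskip
(B) The universal elliptic curve $\mathcal E$ over $\A_1$ maps to $D$. The pullback of $L$ is the Hodge bundle $\omega$ of degree $1$, and the preimage of $H_1$ is the zero section. Thus $G\in I_k(N)$ restricts to a section of $\omega^k\otimes N$ on the complement of the zero section. Its value at the point $\zeta$ of the Tate curve is obtained by putting $s=0$ in the expansion of $G$.

\smallskip
The divisor of $\chi_{10}$ is $2H_1+D$, since this holds over $\CC$ and $\chi_{10}$ is non-zero modulo every prime. The coefficients of $\chi_{10}$ as a series in $q$ and $s$ are polynomials in $z$ that vanish at $z=0$. Hence $\chi_{10}$ is $qsz$ times a unit of $\Lambda$. Every element of $I_k(N)$ has the form $F/\chi_{10}^n$ with $F\in M_{k+10n}(N)$, and it is determined by its expansion in $\Lambda[1/z]\otimes N$.

\begin{lemma}\label{regular}
Let $F\in M_{k+10n}(N)$. If the expansion of $F$ is divisible by $s^n$, then $F/\chi_{10}^n\in I_k(N)$. If it is divisible by $(qsz)^n$, then $F/\chi_{10}^n\in M_k(N)$.
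\end{lemma}
\begin{proof}
Let $Z=nD$ in the first case and $Z=n(2H_1+D)$ in the second. We must show that $F|_Z=0$. Its pullback to $\spec\Lambda$ vanishes; in the first case this uses the symmetry in $q$ and $s$.

As $Z$ is flat over $\ZZ$, the sheaf $\cO_Z\otimes N$ has a finite filtration with quotients $\cO_Z$ or $\cO_{Z\otimes\FF_p}$. These are structure sheaves of Cartier divisors on regular stacks, so they have no embedded points. Therefore, if $F|_Z\neq0$, it is non-zero at the generic point of a fibre of $D$ or $H_1$. The image of $\spec\Lambda$ meets every such fibre, so by flatness it contains this generic point. A flat local homomorphism is faithfully flat, so the pullback of $F|_Z$ would be non-zero.
\end{proof}

\bigskip

We now construct the forms of even weight. With $S_k=\sum_{n,d\geq1}d^kq^{nd}$ the Tate curve is
$$
y^2+xy=x^3-5S_3\,x-(5S_3+7S_5)/12\, .
$$
It has discriminant $\Delta=q+\cdots$, and the point $\zeta$ has coordinates
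$$
X=\frac1z+\sum_{n,d\geq1}d\,(\zeta^d-2+\zeta^{-d})\,q^{nd},\qquad
Y\in\frac{\zeta^2}{(1-\zeta)^3}+q\,\ZZ[\zeta^{\pm1}][[q]]\, .
$$
Both $(1-\zeta)^2X$ and $(1-\zeta)^3Y$ take the value $1$ at $\zeta=1$. So for polynomials $u,v$ with coefficients in $N[[q]]$, not both zero, we have
\begin{equation}\label{pole}
-{\rm ord}_{\zeta=1}\bigl(u(X)+v(X)Y\bigr)=\max(2\deg u,\ 2\deg v+3)\, ,
\end{equation}
where $\deg 0=-\infty$. The same holds modulo $q$. Hence $u(X)+v(X)Y$ is divisible by $q$ only if $u$ and $v$ are.

\begin{lemma}\label{tate}
Put
$$
\alpha=\frac{1-\psi_4}{48},\qquad
\beta=\frac{1-3\psi_4+2\psi_6}{1728},\qquad
\xi=\frac{J_2-1}{12}\, .
$$
Then the series $\alpha$, $\beta$ and $z\xi$ lie in $\Lambda$. For $s=0$ the curve $y^2+xy=x^3+\alpha x+\beta$ becomes the Tate curve and $\xi$ becomes $X$.
\end{lemma}
\begin{proof}
For a Jacobi form $\phi=\sum c(n,t)q^n\zeta^t$ of weight $k$ and index $1$ put
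$$
V(\phi)=\sum_{(n,t,m)\neq0}\ \sum_{d|(n,t,m)}d^{k-1}c(nm/d^2,t/d)\,q^n\zeta^ts^m ,
$$
where $n,m\geq0$. With the notation of \cite[\S\S 3 and 6]{EZ} we have
$$
\psi_4=1+240V(E_{4,1}),\quad \psi_6=1-504V(E_{6,1}),\quad
\chi_{10}=V(\phi_{10,1}),\quad \chi_{12}=V(\phi_{12,1})
$$
and $\phi_{12,1}=(1+12X)\phi_{10,1}$. The series $\varphi=\phi_{10,1}/\Delta$ lies in $z\,\ZZ[z][[q]]$. Solving the defining equations $144\phi_{10,1}=E_6E_{4,1}-E_4E_{6,1}$ and $144\phi_{12,1}=E_4^2E_{4,1}-E_6E_{6,1}$ gives
$$
E_{4,1}=\varphi\Bigl(E_4X+\frac{E_4-E_6}{12}\Bigr),\qquad
E_{6,1}=\varphi\Bigl(E_6X+\frac{E_6-E_4^2}{12}\Bigr).
$$
Here $E_4=1+240S_3$ and $E_6=1-504S_5$, so $12$ divides $E_4-E_6$ and $144$ divides $E_4+E_4^2-2E_6$. Thus $E_{4,1}\equiv E_{6,1}$ and $\phi_{10,1}\equiv\phi_{12,1}$ modulo $12$.

Since $d^3\equiv d^5$ and $d^9\equiv d^{11}$ modulo $12$, both congruences persist after applying $V$. Therefore
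$$
\alpha=-5V(E_{4,1}),\qquad \beta=-\bigl(5V(E_{4,1})+7V(E_{6,1})\bigr)/12
$$
lie in $\Lambda$, and $\chi_{10}\xi=(\chi_{12}-\chi_{10})/12$ lies in $qs\Lambda$. The values at $s=0$ can be read off from these formulas.
\end{proof}

For $f\in B$ let $f^*\in\Lambda[r]$ be obtained from $\tau f$ by substituting for $J_2,J_4,J_6,J_8$ the quantities $1,\,2\alpha,\,4\beta,\,\beta-\alpha^2$ of the curve in Lemma~\ref{tate}. Let $f^\circ\in\ZZ[[q]][r]$ be the value of $f^*$ at $s=0$. Then the expansion of $f$ satisfies
\begin{equation}\label{expansion}
f=f^*(\xi),\qquad f|_{s=0}=f^\circ(X)\, .
\end{equation}
Indeed, this holds for $J_2$, and it holds for $\psi_4$ and $\psi_6$, which are fixed by $\tau$; these three forms generate $B\otimes\QQ$. It follows from (A) and Lemma~\ref{regular} that $B\subset I(\ZZ)$. We extend the notation to $B\otimes N$. Since $z\xi\in\Lambda$, the same lemma gives
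\begin{equation}\label{evenexist}
\chi_{10}^m\,B_{\leq m}(N)\subset M(N)\, .
\end{equation}

To compute $B_{\leq m}(N)$ we need a good basis of $B$. We call $\deg_r\tau f$ the \emph{depth} of $f$, and by the \emph{leading coefficient} of $f$ we mean that of $\tau f$. The element
$$
\psi_{12}=(\psi_4^3-\psi_6^2)/1728=-J_2^2J_8-8J_4^3-27J_6^2+9J_2J_4J_6
$$
has depth $0$, and $\psi_{12}^\circ=\Delta$. With $J_0=1$, the element $J_{2i}$ has depth $i$ and leading coefficient $d_i$ for $0\leq i\leq4$. Put $C_{4,0}=\psi_4$, $C_{6,0}=\psi_6$ and
\begin{align*}
C_{4,1}&=J_2J_4-18J_6, & C_{6,1}&=J_2^2J_4-30J_4^2+72J_8,\\
C_{4,2}&=J_4^2-12J_8, & C_{6,2}&=J_2J_4^2-36J_4J_6+12J_2J_8,\\
C_{4,3}&=3J_4J_6-2J_2J_8, & C_{6,3}&=J_4^3+36J_4J_8-54J_6^2 .
\end{align*}
We have $\tau=\exp(r\partial)$, where the derivation $\partial$ sends $J_2,J_4,J_6,J_8$ to $12$, $J_2$, $2J_4$, $3J_6$. Using the relation of $B$ one finds $\partial C_{w,m}=mC_{w,m-1}$. So $C_{w,m}$ has weight $w+2m$, depth $m$ and leading coefficient $\psi_w$.

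For any $m\geq0$ write $m=4a+i=3b+j$ with $0\leq i\leq3$ and $0\leq j\leq2$. The elements $J_8^aC_{w,i}$ and $J_6^bC_{w,j}$ have depth $m$ and leading coefficients $3^a\psi_w$ and $4^b\psi_w$. For $m\geq4$ we choose an integral linear combination $C_{w,m}$ of the two with leading coefficient $\psi_w$. Similarly, the leading coefficients $3^ad_i$ of $J_8^aJ_{2i}$ and $4^bd_j$ of $J_6^bJ_{2j}$ have greatest common divisor $d_m$. We choose an integral linear combination $P_m$ of these two with leading coefficient $d_m$; it has weight $2m$ and depth $m$. Let $\cB$ be the set of all
$$
\psi_{12}^l\,P_m,\qquad \psi_{12}^l\,\psi_4^t\,C_{w,m}\qquad (l,m,t\geq0,\ w\in\{4,6\})\, .
$$

\begin{lemma}\label{basis}
The set $\cB$ is a $\ZZ$-basis of $B$. For $m\in\ZZ$ and a homogeneous element $f=\sum_{e\in\cB}e\otimes n_e$ of $B\otimes N$ the following are equivalent:
\begin{itemize}
\item[(a)] $f\in B_{\leq m}(N)$;
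\item[(b)] $\deg f^\circ\leq m$;
\item[(c)] $d_{m+1}n_e=0$ if $e$ is of the form $\psi_{12}^lP_{m+1}$, and $n_e=0$ for all other $e$ of depth $>m$.
\end{itemize}
If $q$ divides $f^\circ$, then $n_e=0$ for all $e$ with $l=0$, so that $\psi_{12}$ divides $f$.
\end{lemma}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b). Suppose that $f$ has weight $k$ and that not all $n_e$ vanish. Let $\mu$ be the largest depth of an $e$ with $n_e\neq0$.

The elements of $\cB$ of weight $k$ and depth $\mu$ have leading coefficients $\psi_{12}^l\psi_4^t\psi_w$ or $d_\mu\psi_{12}^l$ of weight $k-2\mu$. Each $l$ occurs at most once, and the second type, if present, has the largest $l$. In $e^\circ$ these coefficients become $q^l+\cdots$ and $d_\mu(q^l+\cdots)$. Hence $\deg f^\circ=\mu$, unless the only term of depth $\mu$ is $\psi_{12}^lP_\mu\otimes n$ with $d_\mu n=0$.

In this exceptional case $\mu\geq1$ and $k=12l+2\mu$. Since $\QQ[\psi_4,\psi_6]$ is zero in weight $2$, the element $P_\mu-d_\mu(J_2/12)^\mu$ of $\QQ[\psi_4,\psi_6][J_2]$ has degree at most $\mu-2$ in $J_2$. So the coefficient of $r^{\mu-1}$ in $P_\mu^\circ$ is the integer $c=\mu d_\mu/12$. It is prime to $d_\mu$, whence $cn\neq0$, and the term $\psi_{12}^lP_\mu\otimes n$ contributes $cn\,q^l+\cdots$ to the coefficient of $r^{\mu-1}$ in $f^\circ$. The elements of depth $\mu-1$ have leading coefficients of weight $12l+2$, so they contribute $n_eq^{l'}+\cdots$ with distinct $l'<l$. The sum is not zero, and $\deg f^\circ=\mu-1$.

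This shows that (b) implies (c), and that $f^\circ\neq0$ in all cases. Taking $N=\FF_p$ we see that $\cB$ is linearly independent modulo every prime. It is a basis of $B\otimes\QQ$, because in each depth the leading coefficients form a basis of $\QQ[\psi_4,\psi_6]$. As $B$ is free of finite rank in each weight, $\cB$ is a $\ZZ$-basis.

For the last assertion, note that the terms with $l>0$ vanish in $f^\circ$ modulo $q$. If a term with $l=0$ is present, the argument above, applied to these terms alone, finds a coefficient of $f^\circ$ that is non-zero modulo $q$.
\end{proof}

\bigskip

Next we construct forms in characteristic $2$. The Hasse invariant $\psi_1$ has expansion $1$, so $\psi_1^2=J_2$ over $\FF_2$. There we also have $J_4^2=J_2J_6$. Hence $K_3=J_4/\psi_1$ satisfies $K_3^2=J_6$, and it lies in $I_3(\FF_2)$ by normality. By \eqref{expansion} its expansion is $\xi$, so $\chi_{13}=\chi_{10}K_3$ is regular. With $\chi_{48}=\chi_{10}^4J_8$ we put
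$$
B'=\FF_2[\psi_1,K_3,J_8],\qquad
A=\FF_2[\psi_1,\chi_{10},\psi_{12},\chi_{13},\chi_{48}]\subset\R_2(\FF_2)\, .
$$
Here we regard $B'$ as a polynomial ring, mapping to $I(\FF_2)$. Its part of even weight is $B\otimes\FF_2$, and we have
\begin{equation}\label{mod2}
\psi_{12}=K_3^4+\psi_1^3K_3^3+\psi_1^4J_8\, .
\end{equation}
So the monomials $\psi_1^iK_3^jJ_8^a\psi_{12}^l$ with $j\leq3$ form a basis of $B'$. We extend $f\mapsto f^\circ$ to $B'$ by $\psi_1^\circ=1$ and $K_3^\circ=r$. Such a monomial then gives a polynomial of degree $4a+j$ with leading coefficient $\Delta^l$. In a given weight the pair $(4a+j,l)$ determines the monomial. For homogeneous $h\in B'\otimes N[2]$ it follows that $h^\circ=0$ only if $h=0$, and that
\begin{equation}\label{char2}
\deg h^\circ\leq m\ \Rightarrow\ \chi_{10}^mh\in A\otimes N[2],
\qquad\quad q\,|\,h^\circ\ \Rightarrow\ \psi_{12}\,|\,h\, .
\end{equation}

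We can now determine the restrictions to the boundary.

\begin{lemma}\label{boundary}
Let $G\in I_k(N)$. If $k$ is even, then $G|_{s=0}=f^\circ(X)$ with $f\in B\otimes N$ of weight $k$. If $k$ is odd, then
$$
G|_{s=0}=(2Y+X)\,\Delta\, f^\circ(X)+h^\circ(X)
$$
with $f\in B\otimes N$ of weight $k-15$ and $h\in B'\otimes N[2]$ of weight $k$.
\end{lemma}
\begin{proof}
Over $W=\ZZ[a_1,a_2,a_3,a_4]$, with $a_i$ of weight $i$, consider the curve
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x
$$
with its point $(0,0)$ and its standard differential. It has
$$
b_2=a_1^2+4a_2,\quad b_4=a_1a_3+2a_4,\quad b_6=a_3^2,\quad b_8=a_2a_3^2-a_1a_3a_4-a_4^2\, .
$$
We indicate by a tilde the maps $B\to W$ and $B'\to W\otimes\FF_2$ given by $J_i\mapsto b_i$, $\psi_1\mapsto a_1$ and $K_3\mapsto a_3$. The discriminant of the curve is $\tilde\psi_{12}$, and it is non-zero modulo every prime.

By (B) the form $G$ gives an element of weight $k$ of $W[1/\tilde\psi_{12}]\otimes N$. Write it as $g/\tilde\psi_{12}^{\,n}$. The coordinate change $y\mapsto y+\sigma x$ preserves the point and the differential, so $g\in W\otimes N$ is invariant under
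$$
(a_1,a_2,a_3,a_4)\mapsto(a_1+2\sigma,\ a_2-\sigma a_1-\sigma^2,\ a_3,\ a_4-\sigma a_3)\, .
$$

We claim that $g$ lies in the graded group
$$
U=\{\tilde f_1+a_3\tilde f_2+\tilde h:\ f_1,f_2\in B\otimes N,\ h\in B'\otimes N[2]\}\, .
$$
Taking $\sigma=a_4/a_3$ gives $g=g(b_4/a_3,\,b_8/a_3^2,\,a_3,\,0)$, so $a_3^tg\in U$ for some $t$. It is therefore enough to show that an element of $U$ divisible by $a_3$ lies in $a_3U$. Modulo $a_3U$ an element of $U$ can be written as
$$
g_0(b_2,b_8)+b_4\,g_1(b_2,b_8)+a_1g_2(b_2,b_8)\, ,
$$
where the $g_i$ have coefficients in $N$ and $2g_2=0$. For $a_2=a_3=0$ this becomes $g_0+2a_4g_1+a_1g_2$, with the $g_i$ evaluated at $(a_1^2,-a_4^2)$. If it vanishes, then $g_0=g_2=2g_1=0$. In that case $b_4g_1=a_3a_1g_1\in a_3U$, and the claim follows.

Now evaluate $g$ on the Tate curve, translated so that $(X,Y)$ is the origin. Then $a_3$, $\tilde f$ and $\tilde h$ become $2Y+X$, $f^\circ(X)$ and $h^\circ(X)$. For even $k$ we get $\Delta^nG|_{s=0}=f^\circ(X)$, and the last assertion of Lemma~\ref{basis} lets us cancel the factors $\Delta$ one at a time. For odd $k$ we get
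$$
\Delta^nG|_{s=0}=(2Y+X)f^\circ(X)+h^\circ(X)\, .
$$
Twice the left side is divisible by $q$. This is clear for $n>0$, and for $n=0$ it follows from the antisymmetry of $G$ in $q$ and $s$. Modulo $q$ the factor $2Y+X$ equals $\zeta(1+\zeta)/(1-\zeta)^3$, which is not a zero divisor. So $q$ divides $2f^\circ$.

By Lemma~\ref{basis} we can then write $f=\psi_{12}f_1+f_2$ with $f_2\in B\otimes N[2]$. Replacing $h$ by $h+K_3f_2$ we may assume that $f=\psi_{12}f_1$. For $n=0$ this is the assertion. For $n>0$ it follows that $q$ divides $h^\circ$. Then $\psi_{12}$ divides $h$ by \eqref{char2}, and we can lower $n$ by one.
\end{proof}

The form $\chi_{35}$ is divisible by $q^2s^2$, since there are no Jacobi forms of odd weight and index at most $1$. Being antisymmetric in $\zeta$, it is also divisible by $\zeta-\zeta^{-1}$ in $\Lambda$. By Lemma~\ref{regular} the quotient $J_{15}=\chi_{35}/\chi_{10}^2$ lies in $I_{15}(\ZZ)$. By Lemma~\ref{boundary} its restriction is a multiple of $(2Y+X)\Delta$, and the coefficient of $q$ shows that
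\begin{equation}\label{J15}
J_{15}|_{s=0}=(2Y+X)\,\Delta\, .
\end{equation}
Let $M'(N)$ be the group of all $G\in\chi_{10}^{-1}M^{\ev}(N)$ with $2G\in M^{\ev}(N)$.

\begin{proposition}\label{structure}
The map $B[\chi_{10}]\otimes N\to I(N)$ is injective, and
$$
M^{\ev}(N)=\bigoplus_{m\geq0}\chi_{10}^mB_{\leq m}(N),\qquad
M^{\odd}(N)=\chi_{35}M'(N)+A^{\odd}\otimes N[2]\, .
$$
Moreover $\R_2(\FF_2)=A$.
\end{proposition}
\begin{proof}
Let $\sum\chi_{10}^mf_m$ be homogeneous and let $m$ be minimal with $f_m\neq0$. The coefficient of $s^m$ is $\phi_{10,1}^mf_m^\circ(X)$, which is non-zero by Lemma~\ref{basis} and \eqref{pole}. This gives the injectivity.

We next check that $\chi_{35}M'(N)\subset M(N)$. Let $F/\chi_{10}\in M'(N)$. The expansion of $F$ is $F_0+zF_1$ with $F_0\in N[[q,s]]$, and $2F_0=0$ because $\chi_{10}$ divides $2F$. Hence $(\zeta-\zeta^{-1})F_0=zF_0$. So $\chi_{35}F$ is divisible by $qsz$, and Lemma~\ref{regular} applies. Together with \eqref{evenexist} this shows that both right sides consist of regular forms.

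Conversely, let $F\in M_k(N)$ be divisible by $s^m$, where $m\geq0$. Then $G=F/\chi_{10}^m$ lies in $I_{k-10m}(N)$, and $G|_{s=0}$ has a pole of order at most $2m$ at $\zeta=1$. If $10m>k$, then $G|_{s=0}=0$ by Lemma~\ref{boundary}, and repeating this we get $F=0$. So it suffices to subtract from $F$ an element of the right side in such a way that the difference is divisible by $s^{m+1}$. Write $G|_{s=0}$ as in Lemma~\ref{boundary}.

If $k$ is even, then $\deg f^\circ\leq m$ by \eqref{pole}. Thus $f\in B_{\leq m}(N)$, and we subtract $\chi_{10}^mf$.

If $k$ is odd, then \eqref{pole} gives
$$
\deg(2f^\circ)\leq m-2,\qquad \deg(\Delta\, rf^\circ+h^\circ)\leq m\, .
$$
So $2f\in B_{\leq m-2}(N)$. By Lemma~\ref{basis}(c) the sum $f_2$ of the terms $e\otimes n_e$ of $f$ with $e$ of depth $\geq m$ has its coefficients in $N[2]$. We replace $(f,h)$ by $(f-f_2,\,h+K_3\psi_{12}f_2)$, which does not change $2f$. Now $f\in B_{\leq m-1}(N)$, and consequently $\deg h^\circ\leq m$. Then $\chi_{10}^{m-2}f\in M'(N)$, and $\chi_{10}^mh\in A\otimes N[2]$ by \eqref{char2}. In view of \eqref{J15} we subtract $\chi_{35}\chi_{10}^{m-2}f+\chi_{10}^mh$.

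For $N=\FF_2$ we can write $G|_{s=0}=h^\circ(X)$ with $h\in B'$ in either parity. The same argument then gives $\R_2(\FF_2)=A$.
\end{proof}

This proves (i) and (ii). To find generators we make the answer explicit. The elements $\chi_{10}^me$ with $m\in\ZZ$ and $e\in\cB$ form a basis of $B[\chi_{10}^{\pm1}]$. Those for which $e$ has depth at most $m$ form a basis of $M^{\ev}(\ZZ)$. Among the others are the elements
$$
Q_{l,m}=\psi_{12}^l\,\chi_{10}^{m-1}P_m\qquad(l\geq0,\ m\geq1)
$$
of weight $12(l+m)-10$. Lemma~\ref{basis} and Proposition~\ref{structure} give
\begin{equation}\label{even}
M^{\ev}(N)=\bigl(M^{\ev}(\ZZ)\otimes N\bigr)\oplus\bigoplus_{l,m}Q_{l,m}\otimes N[d_m]\, .
\end{equation}
Since $\chi_{10}Q_{l,m}$ is regular over $\ZZ$, we have $Q_{l,m}\otimes N[2d_m]\subset M'(N)$. Conversely, let $G\in M'(N)$ and apply \eqref{even} to $2G$. The coefficient of $Q_{l,m}$ in $G$ then lies in $N[2d_m]$, and the coefficients of the remaining basis elements outside $M^{\ev}(\ZZ)$ lie in $N[2]$. Therefore
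\begin{equation}\label{odd}
M^{\odd}(N)=\chi_{35}M^{\ev}(\ZZ)\otimes N+\sum_{l,m}\chi_{35}Q_{l,m}\otimes N[2d_m]+A^{\odd}\otimes N[2]\, .
\end{equation}
For $N=\ZZ$ the construction of $\cB$ now shows that $\R_2(\ZZ)$ is generated by $\psi_4,\psi_6,\psi_{12}$ and the twelve cusp forms
$$
\chi_{10},\quad\chi_{35},\quad\chi_{12i}=\chi_{10}^iJ_{2i}\ \ (1\leq i\leq4),\quad
\chi_{10}^iC_{w,i}\ \ (1\leq i\leq3,\ w\in\{4,6\})\, ,
$$
in agreement with \cite{Ig79}.

We turn to (iii). For $i=1,2,3$ the leading coefficient of $J_{2i}$ is $d_i$. By Proposition~\ref{structure} the form $\chi_{10}^{i-1}J_{2i}$ is thus regular modulo $d_i$, and its product with $\chi_{35}$ is regular modulo $2d_i$. So all forms in the table are regular. It remains to express the terms of \eqref{even} and \eqref{odd}, for $N=R$, in these forms.

The space $A^{\odd}$ is spanned over $\FF_2[\chi_{10},\psi_{12},\chi_{48}]$ by the monomials $\psi_1^i\chi_{13}^j$ with $i+j$ odd. The monomials with $i+j=4$ have weight $\equiv4\pmod{12}$, so they lift to $\ZZ$ by \eqref{even}. Hence the six monomials with $i+j\in\{1,3\}$ generate $A^{\odd}$ over $\R_2^{\ev}(\ZZ)$. This accounts for $A^{\odd}\otimes R[2]$.

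Now consider $\varepsilon Q_{l,m}$ with $\varepsilon\in R[d_m]$, or $\varepsilon\chi_{35}Q_{l,m}$ with $\varepsilon\in R[2d_m]$. We may assume that the order of $\varepsilon$ is a power of $2$ or of $3$. In the first case write $m=4a+i$ with $0\leq i\leq3$. The $2$-parts of $d_m$ and $d_i$ agree, so $\varepsilon$ lies in $R[d_i]$, respectively $R[2d_i]$. If $i=0$, the term is zero or lies in $A^{\odd}\otimes R[2]$. If $i>0$, then $u=3^ad_i/d_m$ is an odd integer and $J_8^aJ_{2i}-uP_m$ has depth less than $m$. Thus
$$
u\,Q_{l,m}-\psi_{12}^l\,\chi_{48}^a\cdot\chi_{10}^{i-1}J_{2i}\ \in\ \R_2(\ZZ)\, .
$$
As $u$ acts invertibly on $\ZZ\varepsilon$, this expresses the term in the required way. In the second case one argues likewise with $m=3b+j$, using $J_6^bJ_{2j}$ and $\chi_{36}$. This proves (iii).

Finally, a form is a cusp form exactly when its expansion vanishes at $s=0$. Among the generators of the $R$-algebra $\R_2(R)$ just found, all are cusp forms except possibly $\psi_4,\psi_6,\psi_{12}$ and the $\varepsilon\phi$ of weight at most $3$. A homogeneous polynomial in these exceptions lies in $B\otimes R$ or in $B'\otimes R[2]$, according to the parity of its weight. On both groups restriction to $s=0$ is injective in each weight. So such a polynomial is a cusp form only if it is zero. This gives (iv) and finishes the proof of Theorem~\ref{main}.

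\begin{remark}
Products of the forms in (ii) are determined by two identities. The first is Igusa's relation \cite{Ig67}, which can be written with a discriminant (cf.\ \cite{MM}) as
$$
4\chi_{35}^2=\chi_{10}\,{\rm disc}_x\Bigl(\bigl(x^3+\tfrac14J_2x^2+\tfrac12J_4x+\tfrac14J_6\bigr)^2+4\chi_{10}\,x\Bigr).
$$
The second is $\chi_{35}\equiv\chi_{10}(\psi_{12}\chi_{13}+\psi_1^5\chi_{10}^2)$ modulo $2$, cf.\ \cite{CG}. To verify it in our normalization, note that \eqref{J15} and Lemmas~\ref{regular} and~\ref{boundary} give $J_{15}=K_3\psi_{12}+\chi_{10}(c\,\psi_1^5+c'\psi_1^2K_3)$ over $\FF_2$. The coefficient of $qs$ is $0$ in $J_{15}$ and $z^2-24z-288$ in $\psi_{12}$. This forces $c=1$ and $c'=0$.
\end{remark}

\begin{remark}
Multiplying \eqref{mod2} by $\chi_{10}^4$ gives the relation of \cite{CG}. Modulo $3$ we have $\psi_{12}=J_4^3+J_2^2J_4^2-J_2^3J_6$, so the monomials $J_2^iJ_4^jJ_6^b\psi_{12}^l$ with $j\leq2$ form a basis of $B\otimes\FF_3$. Under $f\mapsto f^\circ$ they give polynomials of degree $3b+j$ with leading coefficient $\Delta^l$. By (i) the ring $\R_2^{\ev}(\FF_3)$ is therefore generated by $\psi_2=J_2$, $\chi_{10}$, $\psi_{12}$, $\chi_{14}=\chi_{10}J_4$ and $\chi_{36}$, with the relation
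$$
\chi_{10}^3\psi_{12}=\chi_{14}^3+\psi_2^2\chi_{10}\chi_{14}^2-\psi_2^3\chi_{36}\, .
$$
Together with (ii) and (iv) this is the theorem of \cite{vdG}, up to the normalization of the generators. For $n\geq2$ neither $\psi_2$ nor $\chi_{14}$ lifts to $\ZZ/3^n$, and $\R_2(\ZZ/3^n)$ is generated over $\R_2(\ZZ)$ by $3^{n-1}\psi_2$ and $3^{n-1}\chi_{14}$.
\end{remark}

\section{The proof of Theorem 1.2.}
For even $k$ the decomposition is \eqref{even}. Let $k$ be odd. The number $n$ of forms $\chi_{35}Q_{l,m}$ of weight $k$ is $(k-25)/12$ if this is a positive integer, and $0$ otherwise. Take these $n$ forms together with a basis of $M_k(\ZZ)=\chi_{35}M_{k-35}(\ZZ)$. Their reductions modulo $2$ are linearly independent in $M_k(\FF_2)$, by Proposition~\ref{structure} and because $\chi_{35}$ is non-zero modulo $2$. Complete them to a basis by forms $h_1,\ldots,h_{\rho_k-n}$.

By \eqref{odd} every element of $M_k(N)$ can be written as $\chi_{35}G+\sum h_i\otimes n_i$ with
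$$
G\in\bigl(M_{k-35}(\ZZ)\otimes N\bigr)\oplus\bigoplus_{m=1}^nQ_{n-m,m}\otimes N[2d_m],\qquad n_i\in N[2]\, .
$$
Suppose that such a sum vanishes. Then $2\chi_{35}G=0$. As $\chi_{35}$ is non-zero modulo every prime, it is not a zero divisor, and so $2G=0$. Thus all coefficients lie in $N[2]$, and the relation holds in $M_k(\FF_2)\otimes N[2]$. By the choice of the $h_i$ all coefficients vanish. This proves the decomposition.

Every $2d_m$ divides $24$, and the reduction $\ZZ/24a\to\ZZ/a$ kills $(\ZZ/24a)[24]$. Hence the image of $M_k(\ZZ/24a)$ in $M_k(\ZZ/a)$ is $M_k(\ZZ)\otimes\ZZ/a$.

To see that $24$ is optimal, note that $M_2(\ZZ)=M_{37}(\ZZ)=0$. So neither $J_2$ modulo $3$ nor $\chi_{35}J_2$ modulo $2$ lifts to $\ZZ$. The first lifts to $\ZZ/3c$ whenever $3\nmid c$. The second lifts to $\ZZ/8$, and therefore to $\ZZ/2c$ whenever $8\nmid c$. So any number $c$ that can replace $24$ is a multiple of $24$, and Theorem~\ref{lift} is proved.

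\begin{remark}
The theorem also determines the torsion of $H^1(\tA_2,L^k)$. Multiplication by $a$ on $L^k$ gives an exact sequence
$$
0\to M_k(\ZZ)\otimes\ZZ/a\to M_k(\ZZ/a)\to H^1(\tA_2,L^k)[a]\to0\, .
$$
So the torsion subgroup of $H^1(\tA_2,L^k)$ is isomorphic to $T_k(\ZZ/24)$. For instance, it is $\ZZ/12$ for $k=2$ and $\ZZ/12\oplus\ZZ/6$ for $k=14$. It follows that
$$
\dim H^1(\tA_2\otimes\FF_3,L^{12n-10})\geq n-\lfloor n/3\rfloor\qquad(n\geq1)\, .
$$
For $n=2$ this accounts for the non-vanishing observed at the end of \cite{vdG}.
\end{remark}

\end{document}
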